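\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[centering,vmargin=1.3in,hmargin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\TNS}{T_{\mathrm{NS}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
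\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{principle}[theorem]{Principle}

\title[Equidistribution and its purity for toric varieties]
{A short proof of equidistribution and its purity for split toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang proved that the rational points in the open orbit of a smooth proper split toric variety over $\BQ$ with globally generated anticanonical bundle equidistribute towards the Tamagawa measure, and that this persists after the removal of any closed subset of codimension at least two. We give one short elementary proof of both statements, with no hypothesis on the anticanonical bundle. An exact identity on the universal torsor writes the counting function as an integral of Riemann sums. These converge by Ekedahl's sieve in a box, and dominated convergence concludes. The same identity recovers Huang's effective geometric sieve and sharpens the error term in Huang's effective equidistribution theorem.
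\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main theorem}
The conjectures of Batyrev, Franke, Manin and Tschinkel \cite{BM,FMT} predict how many rational points of bounded height lie on a variety which is close to being Fano. Peyre \cite{Peyre} went on to predict where these points lie in the adelic space. Let $V$ be such a variety over $\BQ$, of Picard rank $r$. An adelic norm on $K_V^{-1}$ determines a height $H$ on $V(\BQ)$ and a Tamagawa measure $\omega$ on $V(\RA)$. Given an exceptional set $M\subset V(\BQ)$ and an open subset $W\subset V$, put
\[
\delta_{W,B}:=\frac{1}{\alpha(V)\beta(V)B(\log B)^{r-1}}\sum_{\substack{P\in W(\BQ)\setminus M\\ H(P)\leqslant B}}\delta_P,
\]
where $\delta_P$ is the unit mass at $P$ and $\alpha(V),\beta(V)$ are the usual constants (see \S\ref{se:terminology}).

\begin{principle}[Manin--Peyre equidistribution]\label{prin:MP}
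For some thin set $M$, the measures $\delta_{V,B}$ tend weakly to $\omega$ on the Brauer--Manin set $V(\RA)^{\Br}$ as $B\to\infty$.
\end{principle}

Huang \cite{Huang} proposed the following strengthening, as a quantitative form of the arithmetic purity of strong approximation.

\begin{principle}[Purity of equidistribution]\label{prin:purity}
With the same $M$, if $V\setminus W$ has codimension at least two, then the measures $\delta_{W,B}$ tend weakly to the restriction of $\omega$ on $W(\RA)^{\Br}$.
\end{principle}

A basic open subset of $W(\RA)$ generally imposes a condition at infinitely many primes, so the second principle is not a formal consequence of the first. We prove both at once for split toric varieties.

\begin{mainthm}
Let $X$ be a smooth proper split toric variety over $\BQ$ of positive dimension, with open orbit $T$ and Picard rank $r$, and fix any adelic norm on $K_X^{-1}$. Let $W\subset X$ be an open subset whose complement is empty or of codimension at least two. Then for every bounded continuous function $f:W(\RA)\to\BR$,
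\[
\lim_{B\to\infty}\frac{1}{B(\log B)^{r-1}}\sum_{\substack{P\in (W\cap T)(\BQ)\\ H(P)\leqslant B}}f(P)=\alpha(X)\int_{W(\RA)}f\dd\omega .
\]
Thus $X$ satisfies Principles \ref{prin:MP} and \ref{prin:purity} with $M=(X\setminus T)(\BQ)$.
\end{mainthm}

When $K_X^{-1}$ is globally generated, this is the Main Theorem of \cite{Huang}. Our purpose is to give a simpler proof, and that hypothesis turns out to play no part in it.

\subsection{Results with error terms, and earlier work}
The same method yields the two effective estimates from which Huang derives the theorem. Let $\CX$ be the toric scheme over $\BZ$ defined by the fan of $X$. Call a subset of $(\BR^\times)^k$ \emph{polyhedral} if, in each orthant, it is a finite union of sets defined by finitely many strict or weak affine-linear inequalities in $\log|z_1|,\dots,\log|z_k|$.

\begin{theorem}[Effective equidistribution]\label{thm:effective}
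Equip $K_X^{-1}$ with the toric norm \textup{(\S\ref{se:proofeffective})}. Let $\CF=\CF_\infty\times\CF_{\mathrm f}$, where $\CF_\infty\subset T(\BR)$ is polyhedral and $\CF_{\mathrm f}\subset\prod_p\CX(\BZ_p)$ is the preimage of a subset of $\CX(\BZ/l\BZ)$, $l\geqslant1$. Then for $B\geqslant 3$,
\begin{multline*}
\#\{P\in T(\BQ)\cap\CF:H(P)\leqslant B\}\\
=\alpha(X)\omega(\CF)B(\log B)^{r-1}+O_{X,\CF_\infty}\bigl(B(\log B)^{r-2}\log(l\log B)\bigr).
\end{multline*}
\end{theorem}

\begin{theorem}[Geometric sieve]\label{thm:sieve}
Let $\CZ\subset\CX$ be the closure of a closed subset of $X$ of codimension at least two. Then, uniformly in $N\geqslant 2$ and $B\geqslant 3$,
\begin{multline*}
\#\{P\in T(\BQ):H(P)\leqslant B,\ (P\bmod p)\in\CZ(\BF_p)\text{ for some }p\geqslant N\}\\
\ll\frac{B(\log B)^{r-1}}{N\log N}+B(\log B)^{r-2}\log\log B.
\end{multline*}
\end{theorem}

For globally generated $K_X^{-1}$, Theorem \ref{thm:sieve} is \cite[Theorem 1.5]{Huang}. Theorem \ref{thm:effective} improves on \cite[Theorem 1.4]{Huang}, whose real sets are polyhedral and whose error term is $l^{r+2\dim X+\varepsilon}B(\log B)^{r-3/2+\varepsilon}$.

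Batyrev and Tschinkel \cite{BT} obtained the asymptotic formula for the total number of points on a toric variety by harmonic analysis. Salberger \cite{Salberger} treated split varieties over $\BQ$ with globally generated $K_X^{-1}$ through universal torsors, and de la Bret\`eche \cite{Breteche} refined that count. For projective toric varieties over number fields, split or not, Principle \ref{prin:MP} was announced by Chambert-Loir and Tschinkel \cite{CLT} and established by Santens \cite{Santens}.

The work closest to ours in method starts from Peyre's proposal \cite[Question 4.8]{PeyreBeyond} to prescribe all heights simultaneously. Bongiorno \cite{Bon1} carries out this count on the universal torsor of a split toric variety, using Davenport's lemma and M\"obius inversion. In \cite{Bon2} the total anticanonical count is deduced from it by the hyperbola method of Pieropan and Schindler \cite{PS}. Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2, Corollary 8.5]{TTT} prove the multi-height asymptotic with test functions continuous on $X(\RA)$, together with Principle \ref{prin:MP}, for a wide class of equivariant compactifications. They handle tori with Hecke characters and Ono's formula.

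The theorems just quoted do not include Principle \ref{prin:purity}, and the only earlier proof of it for toric varieties that we know is Huang's. That proof builds on Salberger's count. It adds estimates for several kinds of boundary sums, a ``toric van der Corput method'' to discard lopsided boxes, a bound for points on subvarieties, and a sieve of Browning and Heath-Brown \cite{BHB} which is uniform in the coefficients of the polynomials \cite[\S\S6--9]{Huang}. We need none of these. Nor do we use zeta functions, M\"obius inversion, the hyperbola method, or any known case of Manin's conjecture.

\subsection{Method and its sources}

\subsubsection{An exact averaging formula}
Rational points lift to integral points of the universal torsor, which is an open subset of $\BA^n$. We construct a single bounded region in the torsor whose translates under the N\'eron--Severi torus cover the set $\{H\leqslant B\}$ evenly. The normalised counting function then \emph{equals} an integral, over a parameter $u$, of Riemann sums with mesh $(B^{-u_1},\dots,B^{-u_n})$. The sums are uniformly bounded, and they vanish for large $B$ if some $u_i<0$. The remaining $u$ form a polytope of volume $\alpha(X)$.

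Averaging over a continuous family of regions is familiar from Bhargava's work \cite{BhaQuartic}. The passage from multi-heights to the anticanonical height by integration over this polytope appears in \cite[\S4]{TTT}. For $f=1$ and $W=X$, the Riemann sum at a fixed $u$ is essentially the count of \cite{Bon1}.

\subsubsection{One sieve in one box}
By dominated convergence it suffices to treat each fixed $u$ with positive entries, without an error term. The sides of the box are then fixed powers of $B$, and the geometric sieve of Ekedahl \cite{Ekedahl} has a proof of a few lines. We give it in full, following the arguments of Poonen \cite[Lemma 5.1]{Poonen} and Bhargava \cite[Theorem 3.3]{BhaSieve}, and we apply it in the manner of Poonen and Stoll \cite[Lemma 20]{PoonenStoll}. The coprimality conditions of the torsor also remove a subset of codimension at least two, so one sieve deals with them and with $X\setminus W$ together.

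Our contribution is this way of combining the two ideas: the averaging is done exactly, on the torsor, before anything is estimated or sieved.

\subsection{Plan of the article}
In \S\ref{se:terminology} and \S\ref{se:torsor} we fix definitions and lift heights and measures to the torsor. In \S\ref{se:equidist} we deduce the Main Theorem from two propositions, which are proved in \S\ref{se:average} and \S\ref{se:sieve}. Theorems \ref{thm:effective} and \ref{thm:sieve} are proved in \S\ref{se:effective}, on which the Main Theorem does not depend.

\section{Terminology}\label{se:terminology}

\subsection{Notation}
From now on $X,T,W,r$ are as in the Main Theorem, and $d:=\dim X$. The letter $p$ denotes a prime and $\nu$ a place of $\BQ$. We use Lebesgue measure on $\BR$ and the Haar measure on $\BQ_p$ which gives $\BZ_p$ mass one. Vectors are multiplied coordinatewise. For $u\in\BR^n$ and $B>0$ we write
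\[
B^u:=(B^{u_1},\dots,B^{u_n}),\qquad \kappa(u):=u_1+\dots+u_n,\qquad m(u):=\min_i u_i .
\]

\subsection{Heights and Tamagawa measures}
(See \cite[\S2]{Peyre}, \cite[\S3]{PeyreBeyond}.)

An \emph{adelic norm} on $K_X^{-1}$ is a family of continuous norms $\|\cdot\|_\nu$ on its fibres over the $X(\BQ_\nu)$ which, at almost all primes, is the one defined by the model $K_\CX^{-1}$. The \emph{height} of $P\in X(\BQ)$ is $H(P):=\prod_\nu\|s(P)\|_\nu^{-1}$, for any local section $s$ not vanishing at $P$. The measure $\omega_\nu$ on $X(\BQ_\nu)$ is given in local coordinates $z=(z_1,\dots,z_d)$ by
\[
\mathrm{d}\omega_\nu=\|\partial_z\|_\nu\dd z_1\cdots\mathrm{d}z_d,\qquad
\partial_z:=\frac{\partial}{\partial z_1}\wedge\dots\wedge\frac{\partial}{\partial z_d}.
\]
The Galois action on $\Pic(\overline X)\simeq\BZ^r$ is trivial. Hence $\beta(X):=\#H^1(\BQ,\Pic(\overline X))=1$, and the \emph{Tamagawa measure} on $X(\RA)=\prod_\nu X(\BQ_\nu)$ is
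\[
\omega=\omega_\infty\otimes\bigotimes_p\,(1-p^{-1})^r\omega_p .
\]
With $\mathrm{d}u$ the Haar measure for which $\Pic(X)^\vee$ has covolume one, Peyre's constant is
\begin{equation}\label{eq:alphadef}
\alpha(X):=\frac{1}{(r-1)!}\int_{\overline{\operatorname{Eff}}(X)^\vee}e^{-\langle K_X^{-1},u\rangle}\dd u .
\end{equation}

\subsection{Adelic spaces of open subsets}
Let $\CW\subset\CX$ be the complement of the closure of $X\setminus W$. The space $W(\RA)$ is the increasing union of its open subsets
\begin{equation}\label{eq:WN}
W(\BR)\times\prod_{p<N}W(\BQ_p)\times\prod_{p\geqslant N}\CW(\BZ_p),\qquad N\geqslant2,
\end{equation}
each of which has the product topology. These are Borel subsets of $X(\RA)$, and the measure on $W(\RA)$ is the restriction of $\omega$. Since $X$ is rational, purity and birational invariance of the Brauer group \cite[\S\S6--7]{Grothendieck} give $\Br(W)=\Br(X)=\Br(\BQ)$. So $W(\RA)^{\Br}=W(\RA)$, and the last sentence of the Main Theorem restates the displayed limit.

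\section{Parametrisation and heights on the universal torsor}\label{se:torsor}

\subsection{The torsor}
(See \cite[Chapters 3--5, \S8.2]{CLS}, \cite[\S8]{Salberger}.)

Let $v_1,\dots,v_n\in\BZ^d$ be the primitive generators of the rays of the complete regular fan of $X$, so that $n=d+r$. Let $D_1,\dots,D_n$ be the corresponding boundary divisors. We use three standard facts.
\begin{enumerate}
\item[(T1)] The scheme $\CX$ is proper over $\BZ$. It is covered by charts $\CX_\sigma\simeq\BA^d_\BZ$, one for each maximal cone $\sigma$. The coordinates $z_1,\dots,z_d$ on $\CX_\sigma$ are the characters of $T$ dual to the basis $\{v_i\in\sigma\}$ of $\BZ^d$.
\item[(T2)] The $D_i$ generate the effective cone, and their sum is anticanonical. Pairing with them identifies $\Pic(X)^\vee$ with $\Lambda:=\{u\in\BZ^n:\sum u_iv_i=0\}$.
\item[(T3)] The homomorphism $\Gm^n\to T$ defined by the cocharacters $v_i$ has kernel $\TNS=\Lambda\otimes\Gm\simeq\Gm^r$. It extends to a morphism $\pi:\CX_0\to\CX$ on an open subscheme $\CX_0\subset\BA^n_\BZ$, and $\pi^{-1}(\CX_\sigma)$ is the locus in $\BA^n_\BZ$ where $x_i$ is invertible for all $v_i\notin\sigma$. Let $\iota_\sigma(z)\in\BA^n$ have the entries $z_1,\dots,z_d$ at the indices with $v_i\in\sigma$, and $1$ elsewhere. Then
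\begin{equation}\label{eq:triv}
\TNS\times\CX_\sigma\longrightarrow\pi^{-1}(\CX_\sigma),\qquad (t,z)\longmapsto t\,\iota_\sigma(z),
\end{equation}
is an isomorphism over $\CX_\sigma$.
\end{enumerate}
Thus $\pi$ is a $\Gm^r$-torsor. As $\Pic(\BZ)=0$, every point of $X(\BQ)=\CX(\BZ)$ has exactly $2^r$ preimages in $\CX_0(\BZ)$. Every ray lies in a maximal cone, so at least two coordinates vanish at each point of $\BA^n_\BZ\setminus\CX_0$.

\subsection{Peyre's constant as a volume}
By completeness, $-\sum v_i$ is a non-negative combination of the $v_i$. We may therefore fix
\[
w\in\Lambda_\BR\quad\text{with}\quad m(w)>0,\quad \kappa(w)=1 .
\]
Let $A_\tau:=\{u\in\Lambda_\BR:\kappa(u)=\tau\}$. Write $u\in\Lambda_\BR$ as $u'+\tau w$ with $u'\in A_0$, and normalise the Haar measure on $A_0$ by $\mathrm{d}u=\mathrm{d}u'\dd\tau$. We transport it to each $A_\tau$ by translation. (If $r=1$, then $A_\tau$ is a point of positive mass.) By (T2), the dual of the effective cone is $\{m(u)\geqslant0\}$ and $\langle K_X^{-1},u\rangle=\kappa(u)$. The slice of this cone by $A_\tau$ has volume proportional to $\tau^{r-1}$, so \eqref{eq:alphadef} becomes
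\begin{equation}\label{eq:alpha}
\alpha(X)=\vol\{u\in A_1:m(u)\geqslant 0\}.
\end{equation}
No coordinate $u_i$ vanishes identically on $A_1$, because $w\in A_1$. Hence $\{u\in A_1:m(u)=0\}$ is a null set.

\subsection{Lifting heights and measures}
(Compare \cite[\S9]{Salberger}.)

For $x=t\,\iota_\sigma(z)\in\CX_0(\BQ_\nu)$, put
\begin{equation}\label{eq:Hnu}
H_\nu(x):=\frac{|t_1\cdots t_n|_\nu}{\|\partial_z\|_\nu}.
\end{equation}
The section $s:=z_1\cdots z_d\,\partial_z$ is dual to the invariant form $\bigwedge\mathrm{d}z_j/z_j$ on $T$, so up to sign it is independent of $\sigma$. When no $x_i$ vanishes we have
\begin{equation}\label{eq:Hs}
H_\nu(x)=\frac{|x_1\cdots x_n|_\nu}{\|s(\pi(x))\|_\nu}.
\end{equation}
By density, the functions \eqref{eq:Hnu} glue to a continuous positive function on $\CX_0(\BQ_\nu)$. For almost all $p$ it equals $1$ on $\CX_0(\BZ_p)$. So $H:=\prod_\nu H_\nu$ is continuous and positive on $\CX_0(\BR)\times\prod_p\CX_0(\BZ_p)$.

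We shall work in $\BR^n\times\Zh^n$, with its product measure $\mathrm{d}y$, and in its subset
\[
Y:=(\BR^\times)^n\times\prod_p\CX_0(\BZ_p),
\]
which $\pi$ maps to $X(\RA)$. Let $u\in\Lambda_\BR$ act on $y=(y_\infty,y_{\mathrm f})$ by $e^uy:=(e^uy_\infty,y_{\mathrm f})$. Then
\begin{equation}\label{eq:homog}
\pi(e^uy)=\pi(y),\qquad H(e^uy)=e^{\kappa(u)}H(y)\qquad(y\in Y).
\end{equation}
Embed $\BZ^n$ diagonally in $\BR^n\times\Zh^n$. By \eqref{eq:Hs} and the product formula,
\begin{equation}\label{eq:param}
\pi:\BZ^n\cap Y\to T(\BQ)\ \text{ is onto, is $2^r$-to-one, and preserves }H .
\end{equation}

\begin{lemma}\label{le:fibre}
Let $\phi$ on $Y$ and $f$ on $X(\RA)$ be non-negative Borel functions such that
\[
\int_{\Lambda_\BR}\phi(e^uy)H(e^uy)\dd u=f(\pi(y))\quad\text{for all }y\in Y.
\]
Then $\int_Y\phi\dd y=2^r\int f\dd\omega$.
\end{lemma}

\begin{proof}
Let $\mathrm{d}^\times t$ be the measure on $\TNS(\BQ_\nu)\simeq(\BQ_\nu^\times)^r$ which is the product of $r$ copies of $\mathrm{d}a/|a|_\nu$. The map \eqref{eq:triv} restricts to an isomorphism of split tori $\TNS\times T\simeq\Gm^n$, which preserves the standard invariant forms up to sign. Therefore
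\[
\mathrm{d}x=|t_1\cdots t_n|_\nu\dd^\times t\dd z=H_\nu(x)\dd^\times t\dd\omega_\nu(z).
\]
The group $\TNS(\BR)$ consists of $2^r$ cosets of $\{e^u:u\in\Lambda_\BR\}$, and $\mathrm{d}^\times t=\mathrm{d}u$ on each. So for fixed $y_{\mathrm f}=(y_p)_p$,
\[
\int_{(\BR^\times)^n}\phi(y_\infty,y_{\mathrm f})\dd y_\infty=\frac{2^r}{\prod_pH_p(y_p)}\int_{X(\BR)}f(z,\pi(y_{\mathrm f}))\dd\omega_\infty(z).
\]
The sets $\CX_\sigma(\BZ_p)$ cover $X(\BQ_p)$, and $\TNS(\BZ_p)$ has measure $(1-p^{-1})^r$. Hence $\pi$ sends the measure $\mathrm{d}y_p/H_p(y_p)$ on $\CX_0(\BZ_p)$ to $(1-p^{-1})^r\omega_p$. Integrating over $y_{\mathrm f}$ gives the result.
\end{proof}

\section{Equidistribution of rational points}\label{se:equidist}

\subsection{The two ingredients}
For a compactly supported function $F$ on $\BR^n\times\Zh^n$, for $u\in A_1$ and for $B>1$, consider the Riemann sum
\[
S_B(F;u):=\frac1B\sum_{x\in\BZ^n}F(B^{-u}x,\,x).
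\]
The factor $1/B$ is the covolume of the lattice $B^{-u}\BZ^n$. The first ingredient expresses any count of rational points through these sums.

\begin{proposition}\label{prop:average}
There are constants $c_0>0$, $C\geqslant1$ and a Borel set $\CR\subset Y$, contained in $[-C,C]^n\times\Zh^n$ and with null boundary relative to $Y$, with the following property. Given a bounded Borel function $f$ on $X(\RA)$, let $F$ be equal to $c_0\,f\circ\pi$ on $\CR$ and to $0$ on the rest of $\BR^n\times\Zh^n$. Then
\begin{equation}\label{eq:mass}
\int F\dd y=\int f\dd\omega,
\end{equation}
and for every $B>1$,
\begin{equation}\label{eq:identity}
\frac{1}{B(\log B)^{r-1}}\sum_{\substack{P\in T(\BQ)\\H(P)\leqslant B}}f(P)=\int_{A_1}S_B(F;u)\dd u .
\end{equation}
\end{proposition}

For such an $F$, only the $x$ with $0<|x_i|\leqslant CB^{u_i}$ for all $i$ contribute to $S_B(F;u)$. Since zero coordinates are excluded, there are at most $\prod_i2CB^{u_i}=(2C)^nB$ of them, however small the $B^{u_i}$ may be. There are none if some $CB^{u_i}<1$. Thus
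\begin{equation}\label{eq:trivial}
|S_B(F;u)|\leqslant c_0(2C)^n\sup|f|,\qquad\text{and}\qquad S_B(F;u)=0\ \text{ if }\ m(u)<-\frac{\log C}{\log B}.
\end{equation}

The second ingredient is the convergence of a single Riemann sum. Let $\CU\subset\BA^n_\BZ$ be an open subscheme such that $\BA^n_\BQ\setminus\CU_\BQ$ has codimension at least two. For $N\geqslant2$ define the closed set
\begin{equation}\label{eq:Omega}
\Omega_N:=\prod_{p<N}\BZ_p^n\times\prod_{p\geqslant N}\CU(\BZ_p)\subset\Zh^n .
\end{equation}

\begin{proposition}\label{prop:riemann}
Let $F$ be a bounded, compactly supported Borel function on $\BR^n\times\Zh^n$. Suppose that for every $N$ the restriction of $F$ to $\BR^n\times\Omega_N$ is continuous at almost every point. Then for each fixed $u\in A_1$ with $m(u)>0$,
\[
\lim_{B\to\infty}S_B(F;u)=\int F\dd y .
\]
\end{proposition}

\subsection{Proof of the Main Theorem assuming Propositions \ref{prop:average} and \ref{prop:riemann}}
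Extend $f$ by zero to a Borel function on $X(\RA)$, and let $F$ be as in Proposition \ref{prop:average}. Take $\CU:=\pi^{-1}(\CW)$. Over $\BQ$ its complement is the union of $\BA^n\setminus\CX_0$ and $\pi^{-1}(X\setminus W)$, so it has codimension at least two.

We check that $F$ satisfies the hypothesis of Proposition \ref{prop:riemann}. Remove from $\BR^n\times\Omega_N$ the points $y$ such that $y_\infty$ has a zero coordinate, or such that $y_\nu\notin\CU(\BQ_\nu)$ for $\nu=\infty$ or for a prime $\nu<N$. They form a closed null set. In what remains, $Y$ is open and closed, being defined by the finitely many congruence conditions $y_p\in\CX_0(\BZ_p)$, $p<N$. On the part outside $Y$ we have $F=0$. The part inside $Y$ is mapped continuously by $\pi$ into the set \eqref{eq:WN}, so there $F$ is continuous off the null boundary of $\CR$.

By Proposition \ref{prop:riemann} and \eqref{eq:mass}, $S_B(F;u)\to\int f\dd\omega$ when $m(u)>0$. By \eqref{eq:trivial}, $S_B(F;u)\to0$ when $m(u)<0$. Again by \eqref{eq:trivial}, for $B\geqslant3$ the functions $S_B(F;\cdot)$ are uniformly bounded and supported in the compact set $\{u\in A_1:m(u)\geqslant-\log C\}$. Dominated convergence and \eqref{eq:alpha} show that the right-hand side of \eqref{eq:identity} tends to $\alpha(X)\int f\dd\omega$.
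\qed

\section{Averaging over the N\'eron--Severi torus}\label{se:average}

In this section we prove Proposition \ref{prop:average}. The region $\CR$ is chosen to meet every $\Lambda_\BR$-orbit in a half-infinite prism.

\subsection{A coordinate along the orbits}
Let $x\in(\BR^\times)^n$. As the fan is complete and simplicial, there is a unique expression
\[
-\sum_i(\log|x_i|)\,v_i=\sum_ia_iv_i
\]
in which all $a_i\geqslant0$ and the $v_i$ with $a_i>0$ lie in a common cone. The $a_i$ are continuous piecewise linear functions of the left-hand side. Put
\[
h(x):=(\log|x_i|+a_i)_{1\leqslant i\leqslant n}\in\Lambda_\BR .
\]
(This is the archimedean multi-height, cf.\ \cite{Bon1}.) Then $h$ is continuous, and
\begin{equation}\label{eq:h}
h(e^ux)=h(x)+u\quad(u\in\Lambda_\BR),\qquad |x_i|\leqslant e^{h_i(x)} .
\end{equation}
The coordinates of $e^{-h(x)}x$ have absolute values $e^{-a_i}$, so this point lies in the compact set
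\[
\CK:=\bigcup_\sigma\{x\in[-1,1]^n:|x_i|=1\text{ for all }v_i\notin\sigma\}\subset\CX_0(\BR).
\]
For $y\in Y$ write $h(y):=h(y_\infty)$. The function $H$ has a minimum $\eta>0$ on $\CK\times\prod_p\CX_0(\BZ_p)$, and \eqref{eq:homog} gives
\begin{equation}\label{eq:Hh}
H(y)=e^{\kappa(h(y))}H(e^{-h(y)}y)\geqslant\eta\,e^{\kappa(h(y))}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:average}}
Fix a compact parallelotope $\Pi\subset A_0$ of positive volume (the point $A_0$ if $r=1$), and set
\[
\CR:=\{y\in Y:H(y)\leqslant1,\ h(y)\in\Pi+\BR w\},\qquad c_0:=\frac{1}{2^r\vol\Pi}.
\]
If $y\in\CR$, then $h(y)\in\Pi+\tau w$ with $\tau=\kappa(h(y))\leqslant-\log\eta$, by \eqref{eq:Hh}. As all $w_i>0$, the $h_i(y)$ are bounded above on $\CR$. By \eqref{eq:h}, $\CR\subset[-C,C]^n\times\Zh^n$ for some $C\geqslant1$.

Now fix any $y\in Y$. By \eqref{eq:homog} and \eqref{eq:h}, there is a translate $\Pi_y\subset A_0$ of $\Pi$ such that, for $u'\in A_0$ and $\tau\in\BR$,
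\begin{equation}\label{eq:prism}
e^{u'+\tau w}y\in\CR\iff u'\in\Pi_y\ \text{ and }\ e^\tau H(y)\leqslant1 .
\end{equation}
At a boundary point of $\CR$ in $Y$, either $H=1$ or $h\in\partial\Pi+\BR w$. These conditions cut out a null subset of each orbit, so the boundary is null by Lemma \ref{le:fibre} with $f=0$.

To prove the two formulas we may assume $f\geqslant0$, by linearity. From \eqref{eq:prism},
\[
\int_{\Lambda_\BR}F(e^uy)H(e^uy)\dd u=c_0f(\pi(y))\vol(\Pi)\int_{e^\tau H(y)\leqslant1}e^\tau H(y)\dd\tau=2^{-r}f(\pi(y)),
\]
and Lemma \ref{le:fibre} gives \eqref{eq:mass}.

For $u=u'+w\in A_1$, \eqref{eq:prism} says that $B^{-u}y\in\CR$ if and only if $-u'\log B\in\Pi_y$ and $H(y)\leqslant B$. Since $\dim A_0=r-1$, it follows that
\[
\int_{A_1}F(B^{-u}y)\dd u=
\begin{cases}
2^{-r}(\log B)^{1-r}f(\pi(y))&\text{if }H(y)\leqslant B,\\
0&\text{otherwise.}
\end{cases}
\]
Sum this over $y\in\BZ^n\cap Y$, use \eqref{eq:param}, and divide by $B$. The other points of $\BZ^n$ contribute nothing to $S_B(F;u)$, so we obtain \eqref{eq:identity}. Both sides are finite by \eqref{eq:trivial}.
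\qed

\section{The geometric sieve in a box}\label{se:sieve}

In this section we prove Proposition \ref{prop:riemann}. Let $\CU$ and $\Omega_N$ be as in \eqref{eq:Omega}.

\subsection{Ekedahl's estimate}
We use the Schwartz--Zippel bound, which is an easy induction on the number of variables. It states that a non-zero polynomial of degree $D$ over a field vanishes on at most a proportion $D/\min_i\#E_i$ of a product $\prod_iE_i$ of finite subsets of the field.

\begin{lemma}\label{le:sieve}
For all $L_1,\dots,L_n\geqslant1$ and $N\geqslant2$,
\[
\frac{\#\{x\in\BZ^n\setminus\Omega_N:|x_i|\leqslant L_i\text{ for all }i\}}{L_1\cdots L_n}\ll_\CU\frac{1}{N\log N}+\frac{\log(2\max_iL_i)}{\min_iL_i}.
\]
\end{lemma}

\begin{proof}
Number the coordinates so that $L:=L_n$ is the smallest of the $L_i$, and write $x=(x',x_n)$. Let $I\subset\BZ[x]$ be the ideal of the complement of $\CU$, and choose a non-constant $g_1\in I$, of degree $D$. A substitution $x'\mapsto x'+x_nb$ with fixed $b\in\BZ^{n-1}$ is an automorphism of $\BA^n_\BZ$. Because $L_n$ is smallest, it enlarges each $L_i$ by at most a bounded factor. Choosing $b$ so that the leading form of $g_1$ does not vanish at $(b,1)$, we may assume that the monomial $x_n^D$ occurs in $g_1$.

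Since $\BA^n_\BQ\setminus\CU_\BQ$ has dimension at most $n-2$, its projection to $\BA^{n-1}_\BQ$ is not dense. So $I$ also contains a non-zero $g_2\in\BZ[x']$. The lemma is trivial for bounded $N$, so assume that $N$ exceeds all coefficients of $g_1$ and $g_2$ in absolute value. Then for $p\geqslant N$ the polynomial $g_2$ is non-zero modulo $p$, and $g_1(x',\cdot)$ has at most $D$ roots modulo $p$ for every $x'$.

If $x\notin\Omega_N$, then some prime $p\geqslant N$ divides both $g_1(x)$ and $g_2(x')$. We bound the proportion of such $x$ in the box in three cases.
\begin{enumerate}
\item \emph{$p\leqslant L$.} The two congruences have $O(p^{n-2})$ solutions modulo $p$, and each residue class occupies a proportion $O(p^{-n})$ of the box. The total is $\ll\sum_{p\geqslant N}p^{-2}\ll1/(N\log N)$, by Chebyshev's bound.
\item \emph{$g_2(x')=0$.} The proportion of such points is $O(1/L)$.
\item \emph{$p>L$ and $g_2(x')\neq0$.} Fix $x'$. The integer $g_2(x')$ has $O(\log(2\max_iL_i))$ prime factors. For each of them with $p>L$, at most $2D$ integers $x_n\in[-L,L]$ satisfy $p\mid g_1(x',x_n)$. The proportion is $O(\log(2\max_iL_i)/L)$.\qedhere
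\end{enumerate}
\end{proof}

In particular, for $C\geqslant1$, $B\geqslant3$ and $u\in A_1$ with $m(u)>0$,
\begin{equation}\label{eq:tail}
\frac1B\,\#\{x\in\BZ^n\setminus\Omega_N:|x_i|\leqslant CB^{u_i}\text{ for all }i\}\ll_{\CU,C}\frac{1}{N\log N}+\frac{\log B}{B^{m(u)}}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:riemann}}
We may assume that $0\leqslant F\leqslant1$ and that $F$ is supported in $Q:=[-C,C]^n\times\Zh^n$. Functions on $Q$ are extended by zero. As every $B^{u_i}$ tends to infinity, $S_B(G;u)\to\int G\dd y$ when $G$ is the indicator function of the product of a box and a residue class. By uniform approximation, the same holds for every continuous $G$ on $Q$.

Let $F_N$ be equal to $F$ on $\BR^n\times\Omega_N$ and to $0$ elsewhere. Since $\Omega_N$ is closed and $F\geqslant0$, the hypothesis shows that $F_N$ is upper semicontinuous at almost every point. Fix a metric on $Q$. The continuous functions
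\[
G_k(y):=\sup_{y'\in Q}\bigl(F_N(y')-k\operatorname{dist}(y,y')\bigr),\qquad y\in Q,
\]
lie between $F_N$ and $1$, and as $k\to\infty$ they tend to $F_N$ at each such point. Hence
\[
\limsup_{B\to\infty}S_B(F_N;u)\leqslant\lim_{k\to\infty}\int G_k\dd y=\int F_N\dd y\leqslant\int F\dd y .
\]
By \eqref{eq:tail}, $\limsup_{B\to\infty}S_B(F-F_N;u)\ll1/N$. Letting $N\to\infty$, we get
\[
\limsup_{B\to\infty}S_B(F;u)\leqslant\int F\dd y .
\]
The function $\one_Q-F$ satisfies the same hypotheses, and this inequality for it gives the matching lower bound for $\liminf S_B(F;u)$.
\qed

\medskip
The proof of the Main Theorem is now complete.

\section{Application to the effective estimates}\label{se:effective}

We prove Theorems \ref{thm:effective} and \ref{thm:sieve} by keeping track of the dependence on $u$ in \eqref{eq:identity}. Implied constants are independent of $B$, $u$, $N$, $l$ and $\CF_{\mathrm f}$.

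\subsection{Reduction to boxes with long sides}
Let $f$ be the indicator function of the adelic set in question, and let $F$ be as in Proposition \ref{prop:average}. Take $l=1$ for Theorem \ref{thm:sieve}. Put
\[
L:=B^{m(u)},\qquad \varepsilon:=\frac{4\log(l\log B)}{\log B}.
\]
Both theorems allow an error $O(\varepsilon)$ in \eqref{eq:identity}. By \eqref{eq:trivial} we may assume that $B$ is large and $\varepsilon<1$. Then $S_B(F;u)=0$ for $m(u)<-\varepsilon$.

Each $u_i$ is a non-zero affine function on $A_1$, and $\{u\in A_1:m(u)\geqslant-1\}$ is compact. Therefore
\[
\vol\{u\in A_1:|m(u)|\leqslant\delta\}\ll\delta\qquad(0<\delta\leqslant1).
\]
So restricting \eqref{eq:identity} and \eqref{eq:alpha} to $m(u)>\varepsilon$ costs $O(\varepsilon)$. A dyadic decomposition also gives
\[
\int_{m(u)>\varepsilon}\frac{\mathrm{d}u}{\log L}=\frac{1}{\log B}\int_{m(u)>\varepsilon}\frac{\mathrm{d}u}{m(u)}\ll\frac{\log(2/\varepsilon)}{\log B}\ll\varepsilon .
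\]
It is thus enough to estimate $S_B(F;u)$ up to an error $O(1/\log L)$ when $m(u)>\varepsilon$, that is, when
\begin{equation}\label{eq:long}
L>(l\log B)^4 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sieve}}
Take $\CU=\pi^{-1}(\CX\setminus\CZ)$. Only points $x\notin\Omega_N$ contribute to $S_B(F;u)$. By \eqref{eq:tail} and \eqref{eq:long}, $S_B(F;u)\ll1/(N\log N)+L^{-3/4}$, which suffices.
\qed

\subsection{Proof of Theorem \ref{thm:effective}}\label{se:proofeffective}
The \emph{toric norm} \cite[\S9]{Salberger} is characterised by $\|\partial_z\|_\nu=1$ on the polydisc $\max_j|z_j|_\nu\leqslant1$ of every chart $\CX_\sigma$. By \eqref{eq:Hnu}, $H_p=1$ on $\CX_0(\BZ_p)$ for all $p$. Likewise $H_\infty=1$ on $\CK$, whose points are of the form $t\,\iota_\sigma(z)$ with all $|t_i|=1$ and $|z_j|\leqslant1$. So $H=e^{\kappa\circ h}$ on $Y$, by \eqref{eq:Hh}. It follows that $F=c_0\one_{R\times E}$, where $E\subset\prod_p\CX_0(\BZ_p)$ is the preimage of $\CF_{\mathrm f}$ and $R\subset(\BR^\times)^n$ is a bounded polyhedral set independent of $\CF_{\mathrm f}$.

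For small $\delta>0$, the points within distance $\delta$ of $\partial R$ form a set of volume $O(\delta^{1/2})$. This is clear for those with some $|x_i|\leqslant\delta^{1/2}$. At the others, a displacement by $\delta$ changes each $\log|x_i|$ by $O(\delta^{1/2})$. Such a point therefore satisfies $\lambda(\log|x_1|,\dots,\log|x_n|)\ll\delta^{1/2}$ for one of finitely many non-constant affine functions $\lambda$. Once the other coordinates are fixed, this confines a coordinate occurring in $\lambda$ to a set of length $O(\delta^{1/2})$.

Take $\CU=\CX_0$ and $N=\frac14\log L$. By \eqref{eq:long},
\[
q:=l\prod_{p<N}p\leqslant l\,4^N\leqslant L^{3/5}.
\]
Let $E'\subset\Zh^n$ be defined by keeping only those conditions defining $E$ which concern primes dividing $q$. Then $E'$ is a union of residue classes modulo $q$, and $E=E'\cap\Omega_N$. The complement of $\Omega_N$ has measure $O(1/N)$, since at each of its points some $p\geqslant N$ divides two coordinates. Together with \eqref{eq:tail}, this shows that replacing $E$ by $E'$ changes both $S_B(F;u)$ and $\int F\dd y$ by $O(1/\log L)$.

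After scaling by $B^{-u}$, a residue class modulo $q$ becomes a rectangular grid whose cells have volume $q^n/B$ and sides at most $q/L\leqslant L^{-2/5}$. By the estimate for $\partial R$, it has $Bq^{-n}(\vol R+O(L^{-1/5}))$ points in $R$. Summing over the at most $q^n$ classes in $E'$ and using \eqref{eq:mass}, we obtain
\[
S_B(F;u)=\int F\dd y+O\Bigl(\frac1{\log L}\Bigr)=\omega(\CF)+O\Bigl(\frac1{\log L}\Bigr),
\]
as required.
\qed

\end{document}
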